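\documentclass[a4paper,fleqn]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\begin{document}

\title{\textbf{True and fake Lax pairs: when spectral data determine the potential}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The cyclic bases of a Lax pair are shown to decide whether its transfer matrix determines the potential. A uniqueness theorem of Borg--Marchenko type is proved for every matrix spectral problem, polynomial in the parameter, whose characteristics satisfy no parameter-free relation. This condition is necessary for uniqueness to first order. It is necessary for exact uniqueness if there is one potential, or if the problem is rational and autonomous. With one potential, a pair is true if and only if its closure equation has a coefficient unbounded in the parameter, and all fake pairs come from finite-dimensional Lie algebras.
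\end{abstract}

\section{Introduction}

In this paper, we find out when the spectral data of a Lax pair determine the potential. The answer is a gauge-invariant algebraic condition on the cyclic bases introduced by Sakovich \cite{S95}, and we call a pair true if it meets this condition. The $x$-part of the pair may be any matrix polynomial in the spectral parameter. Its leading term may be degenerate, and any number of potentials may enter it nonlinearly, together with their derivatives.

The starting point is \cite{S01}, where a true pair of the modified KdV equation was compared with the fake pairs of Calogero and Nucci \cite{CN}. The former has a three-dimensional cyclic basis with a parameter in its closure equation, while the latter have one-dimensional bases and no parameter there. No general criterion was proved in \cite{S01}, and the nature of true pairs was left open in \cite{S02}. Marvan's test \cite{M02} concerns removability of the parameter, which is a different property. The tests of Butler and Hay \cite{BH} are offered as sufficient, not necessary, for a pair to be fake. The property one wants to detect is that the spectral data support no inverse scattering transform \cite{BH,ABZK}.

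Note that uniqueness theorems, beginning with those of Borg \cite{Bo} and Marchenko \cite{Ma}, are known for many spectral problems of prescribed form. These include scalar operators \cite{Lei}, first-order systems with a constant leading matrix \cite{BC,Yu,Mal}, and certain rational and quadratic pencils \cite{Sa,Bon}. We know of no earlier theorem for an arbitrary $x$-part, and no earlier characterization of the $x$-parts for which uniqueness holds.

Section \ref{s2} proves uniqueness for true pairs (Theorem \ref{t1}). Section \ref{s3} gives a simple test, the structure of fake pairs, and the converse statements (Theorems \ref{t2} and \ref{t3}). Section \ref{s4} contains examples and comments on the hypotheses.

\section{True Lax pairs} \label{s2}

Let $u=(u^1,\dots,u^m)$ and $u_k=\partial_x^k u$. We study the linear problem $\Phi_x=X\Phi$, where $X$ is an $N\times N$ matrix polynomial in $\lambda$. Its coefficients are holomorphic in a complex domain $\Omega$ of the variables $x,u,\dots,u_\nu$, and $\Omega$ contains points with real $x$. Any further parameters, including $t$, are frozen. By $F$ we denote the field of quotients of polynomials in $u_{\nu+1},u_{\nu+2},\dots$ with coefficients holomorphic in $\Omega$. Elements of $F$ never contain $\lambda$. Put
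\begin{equation}
\nabla H=D_xH-[X,H],\qquad
X_*(h)=\sum_{\alpha,k}\frac{\partial X}{\partial u^\alpha_k}\,D_x^kh^\alpha .
\end{equation}
A system $u_t=h$, $h\in F^m$, has a \emph{zero-curvature representation} with this $X$ if $X_*(h)=\nabla T$ for some matrix $T$ over $F[\lambda]$.

The matrices
\begin{equation}
C_{\alpha,k}=\sum_{j\ge0}(-\nabla)^j\frac{\partial X}{\partial u^\alpha_{k+1+j}},\qquad k\ge-1,
\end{equation}
satisfy
\begin{equation}
C_{\alpha,k-1}+\nabla C_{\alpha,k}=\partial X/\partial u^\alpha_k,\qquad k\ge0. \label{rec}
\end{equation}
The matrix $C_\alpha=C_{\alpha,-1}$ is the \emph{characteristic} with respect to $u^\alpha$, and (\ref{rec}) gives
\begin{equation}
X_*(h)=\sum_\alpha h^\alpha C_\alpha+\nabla\sum_{\alpha,\,k\ge0}C_{\alpha,k}D_x^kh^\alpha . \label{parts}
\end{equation}
A gauge transformation conjugates all $\nabla^kC_\alpha$ by the same matrix \cite{S95,M93}. The \emph{cyclic basis} of $C=C_\alpha$ is the longest sequence $C,\dots,\nabla^{n-1}C$ that is linearly independent over $F(\lambda)$. Its \emph{closure equation} is
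\begin{equation}
\nabla^nC=a_0C+\dots+a_{n-1}\nabla^{n-1}C,\qquad a_i\in F(\lambda). \label{clos}
\end{equation}
We say that $X$, or a Lax pair with this $x$-part, is \emph{fake} if there is a \emph{parameter-free relation}
\begin{equation}
\sum_{\alpha,k}b_{\alpha k}\nabla^kC_\alpha=0,\qquad b_{\alpha k}\in F\ \text{not all zero}, \label{rel}
\end{equation}
and \emph{true} otherwise.

A \emph{potential} is a $C^\infty$ map $u:[a,b]\to\mathbb{C}^m$ whose jets lie in $\Omega$. Its spectral data are given by the \emph{transfer matrix} $M(\lambda)=\Phi(b,\lambda)$, where $\Phi_x=X[u]\Phi$ and $\Phi(a,\lambda)=I$. A variation $w$ of $u$ produces the variation
\begin{equation}
\delta M=M\int_a^b\Phi^{-1}X_*(w)\,\Phi\,\mathrm{d}x. \label{var}
\end{equation}
Let us show, in six steps, that $M$ determines $u$ when $X$ is true.

\medskip
\emph{First, we interpret the relation (\ref{rel}).} Any column $P$ of $m$ differential operators over $F$ can be written as $P^\alpha=\sum_k(-D_x)^k\circ b_{\alpha k}$. Let $R$ be the left-hand side of (\ref{rel}) with these $b_{\alpha k}$. Integration by parts in (\ref{parts}) gives, for any function $p$,
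\begin{equation}
X_*(Pp)=pR+\nabla(\mathcal{T}p), \label{cont}
\end{equation}
where $\mathcal{T}$ is a differential operator whose coefficients are matrices over $F[\lambda]$.

If $P\ne0$ and $R=0$, then all the systems $u_t=Pp$, $p\in F$, are represented by $X$. Such a family is called a \emph{continual class}. If $R\ne0$, take $p=(u^1_k)^2$ with $k$ greater than the orders of $X$ and $R$. Then $pR=\nabla H$ is impossible, because $\nabla H$ either has order greater than $k$ or is affine in $u_k$. Thus $X$ is fake exactly when it has a continual class.

Moreover, $\Phi^{-1}(\nabla H)\Phi=(\Phi^{-1}H\Phi)_x$. Hence, for a fake $X$, formulas (\ref{var}) and (\ref{cont}) give $\delta M=0$ for all $w=Pp$ with $p\in C_0^\infty(a,b)$. This yields nonzero $w$ along any potential on which $P$ and $\mathcal{T}$ are nonsingular and $P\neq0$.

\medskip
\emph{Second, we diagonalize $X$ at $\lambda=\infty$.} This is Turrittin's reduction \cite{Tu}. We need it over the algebraic closure $\bar F$ of $F$, so we include a proof. Consider the field of Puiseux series in $1/\lambda$ over $\bar F$, and note that $D_x$ does not raise the degree in $\lambda$. We claim that any matrix $X$ over this field is gauge equivalent to a direct sum of blocks $qI+B$ with $q$ scalar and $\deg B\le0$.

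We use induction on $N$. Subtracting a scalar matrix, we may assume $\operatorname{tr}X=0$. Then the trace of any gauge transform of $X$ is a logarithmic derivative, and has degree $\le0$. By the cyclic vector theorem \cite[Proposition 2.9]{PS}, $X$ is gauge equivalent to a companion matrix, with last row $(c_0,\dots,c_{N-1})$, say. Let $\sigma=\max_j(\deg c_j)/(N-j)$. If $\sigma\le0$, we are done.

If $\sigma>0$, the gauge $\operatorname{diag}(1,\lambda^\sigma,\dots,\lambda^{(N-1)\sigma})$ makes the leading term equal to $\lambda^\sigma J$, where $J$ is a traceless companion matrix with a nonzero last row. Such a $J$ has at least two distinct eigenvalues. After a gauge transformation over $\bar F$, it consists of two diagonal blocks with disjoint spectra. A gauge $I+\lambda^{-\tau}G_\tau$, $\tau>0$, adds $[J,G_\tau]$ to the coefficient of $\lambda^{\sigma-\tau}$ and leaves the higher coefficients unchanged. Since $[J,\cdot\,]$ is invertible on the off-diagonal blocks, these blocks can be removed term by term. The induction hypothesis applies to the two remaining blocks, and the claim follows.

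Now put $\lambda=z^l$, with $l$ such that only integer powers of $z$ occur. From here on, degrees refer to $z$ unless stated otherwise. Let $G$ be the resulting gauge matrix, and $\kappa=\deg G+\deg G^{-1}\ge0$. We move the nonpositive powers of each $q$ into $B$, join the blocks with equal $q$, and truncate $G$ far enough. This leaves $\kappa$ unchanged and gives a Laurent polynomial $G$ with
\begin{equation}
G^{-1}XG-G^{-1}D_xG=Q+B,\qquad B=O(1),\qquad B_{\mathrm{off}}=O(z^{-2\kappa}). \label{diag}
\end{equation}
Here $Q=\operatorname{diag}(q_1I,q_2I,\dots)$ with distinct $q_i\in z\bar F[z]$. The subscripts `d' and `off' denote the block-diagonal and off-diagonal parts of a matrix. Let $\mu_{ij}$, $i\neq j$, be the leading coefficient of $q_i-q_j$. We fix an integer $s\ge1$ bounding the degrees of $X$ and $Q$, and put
\begin{equation}
d=2\kappa+2s,\qquad \theta=1/(8sN^2).
\end{equation}

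\medskip
\emph{Third, we reduce the absence of continual classes to a finite condition.} Consider
\begin{equation}
\mathcal{P}(H,w)=\nabla H-X_*(w),
\end{equation}
where $H$ is a matrix polynomial of degree $\le d$ in $\lambda$. Written out in components, $\mathcal{P}$ is a finite matrix over the ring $F[D_x]$. Suppose that it annihilates a nonzero column of operators $(\mathcal{T},P)$. Then $P\ne0$, since $\nabla\circ\mathcal{T}=0$ forces the leading coefficient of $\mathcal{T}$ to vanish. So $u_t=Pp$ is a continual class.

For a true $X$, therefore, the columns of $\mathcal{P}$ are independent. Whenever they are independent, $\mathcal{P}$ has a left inverse over the skew field of quotients of $F[D_x]$. Clearing denominators, we obtain a monic scalar operator $L$ and a matrix differential operator $\mathcal{S}$, both over $F$, such that
\begin{equation}
Lw=\mathcal{S}\,\mathcal{P}(H,w) \label{left}
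\end{equation}
identically in $H$ and $w$.

Choose a nonzero differential function $\Delta$ such that the following holds on a finite unramified covering of the set $\Delta\ne0$ in a jet space of finite order. The coefficients of $G$ and $Q$, and of $L$ and $\mathcal{S}$ when these exist, are holomorphic, while the $\mu_{ij}$ and the leading coefficient of $\det G$ have no zeros. Then the degree bounds above are uniform estimates on compact sets. We call a potential \emph{regular} if, on every sheet of the covering,
\begin{equation}
\Delta\ne0,\qquad \left|\arg\frac{\mu_{ij}(x)}{\mu_{ij}(a)}\right|\le\theta
\qquad\text{for } a\le x\le b. \label{reg}
\end{equation}
Any potential is regular on a short interval around a point where $\Delta\ne0$. If the $\mu_{ij}$ are constants, the second condition is void.

Call a ray $\arg z=\phi$ \emph{good} if all the numbers $\arg\mu_{ij}(a)+\phi\deg(q_i-q_j)$ are farther than $2\theta$ from $\pi/2+\pi\mathbb{Z}$. On a good ray, for large $|z|$ and some $\gamma>0$,
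\begin{equation}
|\operatorname{Re}(q_i-q_j)|\ge\gamma|z|\qquad\text{for } i\neq j,\ a\le x\le b. \label{gap}
\end{equation}
The other directions have total measure less than $4N^2\theta=1/(2s)$. Hence finitely many good rays cut the plane into sectors of opening at most $1/s$. In these sectors the Phragm\'en--Lindel\"of principle applies to functions of order at most $s$, and the entries of $\Phi^{\pm1}$ have this order.

\medskip
\emph{Fourth, we treat the linearized problem.} Assume (\ref{left}). Let $u$ be regular, $w\in C_0^\infty(a,b)$ and $\delta M=0$. Then $Z=\delta\Phi\,\Phi^{-1}$ is entire in $\lambda$, vanishes at $a$ and $b$, and satisfies $\nabla Z=X_*(w)$. For $\hat Z=G^{-1}ZG$, we have
\begin{equation}
\hat Z_x=[Q+B,\hat Z]+O(z^{\kappa+s}). \label{lin}
\end{equation}
On a good ray, we integrate each off-diagonal block from the end from which its exponential decays, and apply Gronwall's inequality to the diagonal blocks. In the supremum norm over $[a,b]$, this gives
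\begin{equation}
\|\hat Z_{\mathrm{off}}\|\le K|z|^{-1}\bigl(\|\hat Z\|+|z|^{\kappa+s}\bigr),\qquad
\|\hat Z_{\mathrm{d}}\|\le K\bigl(\|\hat Z_{\mathrm{off}}\|+|z|^{\kappa+s}\bigr).
\end{equation}
Here and below, $K$ stands for various constants independent of $x$ and $z$. Thus $Z=O(z^{2\kappa+s})$ on good rays. By the Phragm\'en--Lindel\"of and Liouville theorems, $Z$ is a polynomial of degree $\le d$ in $\lambda$. Now (\ref{left}) gives $Lw=0$, and so $w=0$.

\medskip
\emph{Fifth, we compare two potentials.} We still assume (\ref{left}). Let $k$ exceed $\nu$, the orders of $L$ and $\mathcal{S}$, and the order of the jet space chosen above, and put $r=5k$. Let $u$ and $\tilde u=u+w$ be regular potentials on $[a,b]$ with the same transfer matrix, and let $w^{(j)}(a)=0$ for $j\le r$. We lift both to the covering, starting from the same point, so that they have the same good rays.

Suppose that $w\ne0$. Let $c<b$ be the largest point such that $w=0$ on $[a,c]$. We write $\|\cdot\|_j$ for the norm of $C^j[c,x]$ and put
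\begin{equation}
\varepsilon=\varepsilon(x)=\|w\|_k .
\end{equation}
Then $\varepsilon>0$ for $x>c$, and $\varepsilon\to0$ as $x\to c$. As in the classical proofs \cite{Lev,Lei,Be}, we consider the entire matrix function $Y=\tilde\Phi\Phi^{-1}$. It equals $I$ on $[a,c]$ and at $b$. Since the $q_i$ may depend on the potential, we cannot bound $Y$ polynomially. We prove instead that its exponential type is small: for $x>c$ close to $c$ and all large $|z|$,
\begin{equation}
|Y|\le K|z|^\kappa\exp\bigl(K\varepsilon|z|^s\bigr). \label{type}
\end{equation}

Take a good ray. Number the blocks in decreasing order of $\operatorname{Re}q_i$. By (\ref{gap}), this order is the same for all $x$ and for both potentials. Fix $i$ and write $\mathbb{C}^N=U_+\oplus U_-$, where $U_+$ corresponds to the first $i$ blocks. Let $y=y_++y_-$ solve $y_x=(Q+B)y$. Consider the ratio of Euclidean norms $\rho=|y_-|/|y_+|$ as a function of $\tau=x-a$, or the ratio $\rho=|y_+|/|y_-|$ as a function of $\tau=b-x$. In both cases, (\ref{diag}) and (\ref{gap}) give
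\begin{equation}
\mathrm{d}\rho/\mathrm{d}\tau\le-(\gamma|z|-K)\rho+K|z|^{-2\kappa}(1+\rho^2).
\end{equation}
As long as $\rho=O(|z|^{2\kappa})$, the quadratic term is absorbed by the linear one. Therefore $\rho(0)=O(|z|^{2\kappa})$ implies, for large $|z|$,
\begin{equation}
\rho(\tau)\le\rho(0)\,\mathrm{e}^{-\gamma|z|\tau/2}+K/|z|. \label{cone}
\end{equation}
The same holds for the system with $\tilde Q+\tilde B$. The matrix $\hat Y=\tilde G^{-1}YG$ maps solutions of the first system to solutions of the second. Also $\hat Y(a)=I$ and $\hat Y(b)^{\pm1}=O(z^\kappa)$.

In the spirit of \cite{BC}, we use two spaces $W_\pm$ of solutions of the first system, normalized at opposite ends. Let $W_+(a)=U_+$. Let $W_-(b)$ be a common complement of $U_+$ and $\hat Y(b)^{-1}U_+$. By compactness of the Grassmannian, it can be chosen so that its angles with both subspaces exceed a positive constant depending only on $N$. Then $|y_+|/|y_-|$ is $O(1)$ on $W_-(b)$ and $O(|z|^{2\kappa})$ on $\hat Y(b)W_-(b)$.

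By (\ref{cone}), for $x$ near $c$ both $W_\pm(x)$ and $\hat Y(x)W_\pm(x)$ are graphs over $U_\pm$ of linear maps of norm $O(1/|z|)$. Hence the parts of $\hat Y$ that map $U_\pm$ to $U_\mp$ are $O(|\hat Y|/|z|)$. Letting $i$ vary, we get $|\hat Y_{\mathrm{off}}|\le K|\hat Y|/|z|$, and so $|\hat Y|\le2|\hat Y_{\mathrm{d}}|$. On the other hand,
\begin{equation}
(\hat Y_{\mathrm{d}})_x=(\tilde Q-Q)\hat Y_{\mathrm{d}}+(\tilde B\hat Y-\hat YB)_{\mathrm{d}},\qquad \hat Y(c)=I,
\end{equation}
and $|\tilde Q-Q|\le K\varepsilon|z|^s$ on $[c,x]$. Gronwall's inequality gives (\ref{type}) on good rays.

In a sector between good rays, with bisector $\arg z=\phi$, consider $z^{-\kappa}Y\exp(-2K\varepsilon(z\mathrm{e}^{-\mathrm{i}\phi})^s)$ outside a fixed large disk. Since $2\cos(1/2)>1$, this function is bounded on the boundary uniformly in $x$. The Phragm\'en--Lindel\"of principle extends (\ref{type}) to all directions, with a larger $K$.

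\medskip
\emph{Sixth, we derive a contradiction from (\ref{type}).} Write $Z=Y-I=\sum_jZ_j\lambda^j$. Cauchy's estimate on the circle $|z|=\varepsilon^{-1/s}$ gives
\begin{equation}
|Z_j|\le K\varepsilon^{(lj-\kappa)/s}\le K\varepsilon^2\qquad\text{for } j>d. \label{tail}
\end{equation}
Next, $Y_x=\tilde XY-YX$ means that
\begin{equation}
\nabla Z-X_*(w)=E,\qquad E=(\tilde X-X)Y-X_*(w),
\end{equation}
where $\nabla$ and $X_*$ are taken along $u$. For $|\lambda|\le1$, we have $\tilde X-X=O(\varepsilon)$ and $Z=O(\varepsilon)$ on $[c,x]$, so $E=O(\varepsilon^2)$. Each Taylor coefficient $E_j$ of $E$ is then $O(\varepsilon^2)$ as well.

We also need derivatives in $x$. The Landau--Kolmogorov inequality on a half-line states that
\begin{equation}
\sup|f^{(j)}|\le K_n\bigl(\sup|f|\bigr)^{1-j/n}\bigl(\sup|f^{(n)}|\bigr)^{j/n},\qquad 0<j<n .
\end{equation}
Let $f$ be a fixed smooth function whose derivatives of orders $0,\dots,4k$ vanish at $c$. Extending $f$ by zero to the left of $c$ and taking $n=4k$, we get
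\begin{equation}
\|f\|_k\le K\|f\|_0^{3/4}, \label{LK}
\end{equation}
with $K$ independent of $x$. Since $r-\nu\ge4k$, this applies to $w$, $Z_j$ and $E_j$.

Put $H=\sum_{j\le d}Z_j\lambda^j$. Then $\mathcal{P}(H,w)=E-\nabla(Z-H)$. The coefficients of this polynomial in $\lambda$ are linear combinations, with smooth coefficients, of finitely many $E_j$ and of finitely many $Z_j$ and $(Z_j)_x$ with $j>d$. By (\ref{tail}) and (\ref{LK}),
\begin{equation}
\|\mathcal{P}(H,w)\|_{k-1}\le K\varepsilon^{3/2}.
\end{equation}
The identity (\ref{left}) is now a linear ordinary differential equation for $w$, with zero Cauchy data at $c$ and right-hand side $O(\varepsilon^{3/2})$. Hence $\|w\|_0\le K\varepsilon^{3/2}$, and (\ref{LK}) gives
\begin{equation}
\varepsilon\le K\varepsilon^{9/8}.
\end{equation}
This is impossible for small $\varepsilon>0$. Consequently, $w=0$.

We have proved the following theorem. In it, (i)$\Leftrightarrow$(ii) and (iv)$\Rightarrow$(i) come from the first step, (ii)$\Rightarrow$(iii) from the third, and (iii)$\Rightarrow$(iv) from the fourth.

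\begin{theorem} \label{t1}
For any matrix $X$ polynomial in $\lambda$, the following conditions are equivalent:
\begin{itemize}
\item[(i)] $X$ is true, that is, there is no relation (\ref{rel});
\item[(ii)] $X$ has no continual class of evolution equations;
\item[(iii)] the columns of the finite matrix $\mathcal{P}$ are independent over $F[D_x]$;
\item[(iv)] at every regular potential, $\delta M\not\equiv0$ for every nonzero $w\in C_0^\infty(a,b)$.
\end{itemize}
If they hold, there is an integer $r$, depending only on $X$, with the following property. Two regular potentials on $[a,b]$ coincide whenever they have the same transfer matrix $M(\lambda)$ and the same derivatives of orders $0,\dots,r$ at $x=a$.
\end{theorem}

\section{Fake Lax pairs} \label{s3}

Let us turn to fake pairs. Denote by $V$ the span of all $\nabla^kC_\alpha$ over $F$. We begin with the case $\dim V<\infty$. For $m=1$ it comprises all fake pairs, because (\ref{rel}) then expresses some $\nabla^kC$, and hence all the later ones, through the earlier ones.

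This case can be recognized from the closure equations. Let $\mathcal{O}\subset F(\lambda)$ be the ring of rational functions bounded at $\lambda=\infty$. It is a discrete valuation ring preserved by $D_x$. Fix $C=C_\alpha$, and let $\Lambda$ be the span of all $\nabla^kC$ over $\mathcal{O}$. If all $a_i$ in (\ref{clos}) belong to $\mathcal{O}$, then the cyclic basis generates $\Lambda$. The polynomials $\nabla^kC$ then have bounded degrees, and their span over $F$ is finite-dimensional.

Conversely, let this span be finite-dimensional. Then $\Lambda$ is finitely generated, hence free of rank $n$. The operator $\nabla$ acts on $\Lambda/\lambda^{-1}\Lambda$, an $n$-dimensional space over $F$ spanned by the images of the $\nabla^kC$. Once one of these images depends on its predecessors, so do all the later ones. Hence the first $n$ images form a basis. By Nakayama's lemma, the cyclic basis generates $\Lambda$, and so $a_i\in\mathcal{O}$.

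Now we find the form of $X$ when $\dim V<\infty$. Introduce the operators
\begin{equation}
\mathcal{D}=D_x-X,\qquad
\mathcal{D}_{\alpha,k}=\frac{\partial}{\partial u^\alpha_k}-C_{\alpha,k}\quad(k\ge0),\qquad
\mathcal{D}_{\alpha,-1}=-C_\alpha .
\end{equation}
Then $[\mathcal{D},H]=\nabla H$, and (\ref{rec}) reads $[\mathcal{D}_{\alpha,k},\mathcal{D}]=\mathcal{D}_{\alpha,k-1}$. The operators whose commutators with $V$ lie in $V$ form a Lie algebra. It contains $\mathcal{D}$. It also contains $\mathcal{D}_{\alpha,k}$ for large $k$, since $\mathcal{D}_{\alpha,k}=\partial/\partial u^\alpha_k$ then annihilates a basis of $V$. Taking commutators with $\mathcal{D}$, we see that it contains all $\mathcal{D}_{\alpha,k}$ and all $\nabla^kC_\alpha$. In particular, $[V,V]\subset V$.

The matrices $\Theta_{jk}=[\mathcal{D}_{\alpha,j},\mathcal{D}_{\beta,k}]$ also lie in $V$. We have just shown this for $j=-1$. For a fixed $j\ge0$ they vanish when $k$ is large, and the Jacobi identity gives $\Theta_{j,k-1}=-\nabla\Theta_{jk}-\Theta_{j-1,k}$. So the assertion follows by induction, upward in $j$ and downward in $k$.

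Consider, on a jet space of sufficiently high finite order, the connection $\mathrm{d}-\omega$ with
\begin{equation}
\omega=X\,\mathrm{d}x+\sum_{\alpha,\,k\ge0}C_{\alpha,k}\,(\mathrm{d}u^\alpha_k-u^\alpha_{k+1}\mathrm{d}x).
\end{equation}
Its covariant derivatives along the coordinates are $\mathcal{D}_{\alpha,k}$ and $\mathcal{D}-\sum u^\alpha_{k+1}\mathcal{D}_{\alpha,k}$. They preserve $V$, and the curvature $\Theta=\mathrm{d}\omega-\omega\wedge\omega$ takes values in $V$. What follows is a holonomy reduction of the Ambrose--Singer kind \cite{AS}.

Choose a basis $H_i$ of $V$ among the $\nabla^kC_\alpha$. Take as the origin any jet at which the values $A_i(\lambda)$ of the $H_i$ are linearly independent over $\mathbb{C}$. By Cramer's rule, an element of $V$ that is holomorphic near the origin has holomorphic coordinates in this basis. So the $A_i(\lambda)$ span a complex Lie algebra $\mathfrak{h}$ of matrix polynomials.

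Let $S$ be the parallel transport along rays from the origin. Along each ray, the matrices $S^{-1}H_iS$ satisfy a linear system whose coefficients do not contain $\lambda$. Therefore they take values in $\mathfrak{h}$, and so does $\Theta'=S^{-1}\Theta S$. The form $\omega'=S^{-1}\omega S-S^{-1}\mathrm{d}S$ vanishes on the radial vector field, whence $\omega'_y=\int_0^1\tau\,\Theta'_{\tau y}(y,\cdot)\,\mathrm{d}\tau$. Thus $\omega'$ takes values in $\mathfrak{h}$. Evaluating it on $D_x$, we obtain
\begin{equation}
S^{-1}XS-S^{-1}D_xS=\sum_if_i(x,u,u_x,\dots)\,A_i(\lambda),\qquad
[A_i,A_j]=\sum_kc_{ij}^kA_k, \label{form}
\end{equation}
where neither the functions $f_i$ nor the constants $c^k_{ij}$ depend on $\lambda$. Conversely, if $X$ has the form (\ref{form}) with finitely many $A_i$, then in that gauge all $\nabla^kC_\alpha$ take values in their span $\mathfrak{h}$. Gauge covariance then gives $\dim V\le\dim\mathfrak{h}$.

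For potentials whose jets stay near the origin, (\ref{form}) gives
\begin{equation}
M(\lambda)=S|_{x=b}\;\pi_\lambda(g[u])\;S^{-1}|_{x=a}.
\end{equation}
Here $g[u]$ is a single element of the simply connected complex Lie group of $\mathfrak{h}$, and $\pi_\lambda$ is the representation induced by evaluation at $\lambda$. Take the potentials $u+\tau_1w_1+\dots+\tau_jw_j$ with linearly independent $w_i\in C_0^\infty(a,b)$. The element $g$ is holomorphic in $\tau$, so its level set through $\tau=0$ has dimension at least $j-\dim\mathfrak{h}$. We have arrived at the following result.

\begin{theorem} \label{t2}
The following conditions are equivalent:
\begin{itemize}
\item[(i)] the coefficients of the closure equations (\ref{clos}) of all $C_\alpha$ are bounded as $\lambda\to\infty$;
\item[(ii)] $\dim V<\infty$;
\item[(iii)] near a generic jet, $X$ is gauge equivalent to a matrix (\ref{form}) with a finite-dimensional Lie algebra $\mathfrak{h}$.
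\end{itemize}
If they hold, the least possible $\dim\mathfrak{h}$ is $\dim V$. Every potential with jets near a generic jet then belongs to families of arbitrarily large dimension with a common transfer matrix and common jets at both ends.

For $m=1$ these conditions say exactly that $X$ is fake. Thus a Lax pair with one potential is true if and only if some coefficient of its closure equation is unbounded as $\lambda\to\infty$.
\end{theorem}

For $m>1$ there are other fake pairs, such as
\begin{equation}
X=\begin{pmatrix}\lambda&u^1+\lambda u^2\\0&0\end{pmatrix},\qquad C_2+\nabla C_1=0.
\end{equation}
By Theorem \ref{t1}, uniqueness fails for all of them to first order. To get exact non-uniqueness, we cannot simply integrate $u_t=Pp$, because this Cauchy problem may be ill posed. We go around this difficulty when $X$ is rational in $u,u_x,\dots$ and does not contain $x$. In this case all the constructions of Section \ref{s2} can be made over the field of rational functions of $u,u_x,\dots$, and $\Delta$ is a differential polynomial.

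Take $P$ and $\mathcal{T}$ from (\ref{cont}) with $R=0$, and let $P^1\neq0$ have order $\sigma$. We include in $\Delta$ the denominators of $X$, $P$ and $\mathcal{T}$, and the numerator of the leading coefficient of $P^1$. Fix any $r$, and take
\begin{equation}
n>2N^2(d+1)+2m(r+1). \label{count}
\end{equation}
We look for $u(x,t_1,\dots,t_n)$ and matrix polynomials $T_1,\dots,T_n$ of degree $\le d$ in $\lambda$ such that
\begin{equation}
X_*(u_{t_i})=\nabla T_i,\qquad \Delta\ne0,\qquad
\operatorname{Wr}(u^1_{t_1},\dots,u^1_{t_n})\ne0, \label{sys}
\end{equation}
where $\operatorname{Wr}$ is the Wronskian with respect to $x$.

Let us construct a formal solution. Take a regular potential $u^{(0)}$ on $[a,b]$, an interior point $x_0$, and functions $p_i\in C_0^\infty(a,b)$ equal to $(x-x_0)^{\sigma+i-1}$ near $x_0$. Define formal power series in $t_1,\dots,t_n$ successively by
\begin{gather}
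\partial_{t_i}u^{(i)}=P[u^{(i)}]p_i,\qquad u^{(i)}|_{t_i=0}=u^{(i-1)},\\
\partial_{t_i}Y_i=\bigl(\mathcal{T}[u^{(i)}]p_i\bigr)Y_i,\qquad Y_i|_{t_i=0}=I.
\end{gather}
By (\ref{cont}), the difference $(Y_i)_x-X[u^{(i)}]Y_i+Y_iX[u^{(i-1)}]$ solves a homogeneous linear equation in $t_i$ with zero initial value, so it vanishes. Therefore $u=u^{(n)}$ and $Y=Y_n\cdots Y_1$ satisfy $Y_x=X[u]Y-YX[u^{(0)}]$. It follows that the matrices $T_i=Y_{t_i}Y^{-1}$ solve the equations in (\ref{sys}). They vanish near $x=a$. The Wronskian is nonzero at $x=x_0$, $t=0$, because $P^1p_i$ has a zero of exact order $i-1$ there.

It remains to bound the degree of $T_i$. Modulo any power of the ideal $(t_1,\dots,t_n)$, the matrix $\hat T=G^{-1}T_iG$ is a Laurent series in $1/z$ of some finite degree $j$, and it satisfies an equation of the form (\ref{lin}). Suppose that $j>\kappa+s$. Then $\deg[Q,\hat T]\le j$, and since the $\mu$'s are invertible, $\deg\hat T_{\mathrm{off}}<j$. The coefficient of $z^j$ in $\hat T$ is thus block-diagonal. By the diagonal part of (\ref{lin}), it solves a homogeneous linear equation in $x$. It vanishes at $a$, hence everywhere, which is a contradiction. So $\deg T_i\le2\kappa+s\le d$. Expanding at $x_0$, we get a solution of (\ref{sys}) in formal power series of $x-x_0$ and $t$.

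Ritt's theorem of zeros \cite{Ri}, in the form of \cite[Corollary 1]{PPR}, states that every nonzero finitely generated differential algebra over $\mathbb{C}$ with $n+1$ commuting derivations has a unital differential homomorphism to the holomorphic functions on some domain of $\mathbb{C}^{n+1}$. We apply it to the algebra generated by our formal solution, $1/\Delta$ and $1/\operatorname{Wr}$. This gives a holomorphic solution of (\ref{sys}). After a translation in $x$, it is a family of regular potentials on a new short real interval $[a,b]$, and
\begin{equation}
\partial_{t_i}M=T_i|_{x=b}\,M-M\,T_i|_{x=a}. \label{evol}
\end{equation}

Finally, we ask of a vector field $\sum\xi_i(t)\partial_{t_i}$ that $\sum\xi_iT_i=0$ and $\sum\xi_i\partial_{t_i}u_j=0$, $j\le r$, at $x=a$ and $x=b$. By (\ref{count}), these are fewer than $n$ homogeneous linear equations. Near a generic $t$ they have a nonvanishing holomorphic solution. Along its integral curves the boundary jets are constant, and so is $M$, by (\ref{evol}). The potential is not constant, because $\operatorname{Wr}\ne0$. This proves the converse of the uniqueness theorem.

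\begin{theorem} \label{t3}
Let $X$ be fake, rational in $u,u_x,\dots$ and independent of $x$, with any $m$. Then, for every $r$, there is a nonconstant family of regular potentials on some interval, with a common transfer matrix and common derivatives of orders $0,\dots,r$ at both ends. This remains so if $\Delta$ is multiplied by any nonzero differential polynomial.
\end{theorem}

\section{Discussion} \label{s4}

We have found that the absence of continual classes, observed in \cite{S01} for one true pair, is the algebraic form of uniqueness in the inverse spectral problem. Let us add some examples and comments.

The true pair of the modified KdV equation has, by \cite{S01}, the closure equation
\begin{equation}
\nabla^3C=4\lambda^2\frac{u_x}{u}C+4(u^2-\lambda^2)\nabla C+\frac{u_x}{u}\nabla^2C,
\end{equation}
so it is true in our sense. The pairs of Calogero and Nucci, as reduced in \cite{S01}, are the case $\dim\mathfrak{h}=1$ of (\ref{form}). However, neither of the two features that separate these examples is decisive in general. For the $1\times1$ matrix $X=u^2+\lambda u$, we have $\nabla C=2u_x(2u+\lambda)^{-1}C$. The parameter enters the closure equation and cannot be gauged out, yet $X$ is fake. In the opposite direction,
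\begin{equation}
X=\begin{pmatrix}\lambda\varphi_x&u\\0&0\end{pmatrix},\qquad \nabla C=-\lambda\varphi_xC, \label{ex}
\end{equation}
with a given nonconstant function $\varphi(x)$, is true although its cyclic basis is one-dimensional.

The same example shows that neither condition in (\ref{reg}) can be dropped. The transfer matrix of (\ref{ex}) depends on $u$ only through $\int_a^bu\,\mathrm{e}^{-\lambda\varphi}\mathrm{d}x$. For $\varphi=x^2$ on $[-1,1]$, where $\mu_{12}$ has a zero, odd perturbations of $u$ are invisible. For $\varphi=\mathrm{e}^{\mathrm{i}x}$ on $[0,4\pi]$, where $\mu_{12}$ has no zero but rotates, so are the perturbations $w(x)-w(x-2\pi)$ with $w\in C_0^\infty(0,2\pi)$. Replacing $u$ by $u_x$ in (\ref{ex}) shows that data at $x=a$ are needed too.

The results extend to rational and elliptic Lax pairs with fixed poles. Let the parameter run over any compact Riemann surface, and let $X=\sum X_j\varphi_j$ be a finite sum. Here the $X_j$ are parameter-free, and the $\varphi_j$ belong to the ring $\mathcal{A}$ of meromorphic functions with poles in a finite nonempty set $\Sigma$. Choose $\lambda\in\mathcal{A}$ with a pole at every point of $\Sigma$. Then $\mathcal{A}$ is a free $\mathbb{C}[\lambda]$-module of finite rank. Replacing each $\varphi_j$ by the matrix of multiplication by $\varphi_j$, we get a matrix polynomial in $\lambda$. For generic $\lambda$ it is conjugate, by a matrix depending only on $\lambda$, to the direct sum of the values of $X$ at the points over $\lambda$. Neither the relations (\ref{rel}) nor the equality of transfer matrices is affected, so Theorems \ref{t1} and \ref{t3} apply. For $m=1$, the argument of Section \ref{s3}, used at each point of $\Sigma$, shows that the pair is true exactly when a coefficient of (\ref{clos}) has a pole in $\Sigma$.

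Some questions remain open. For fake pairs with $m>1$ that are covered by neither Theorem \ref{t2} nor Theorem \ref{t3}, we have proved non-uniqueness only to first order. Poles in the parameter that move with $x$ or $u$ have not been considered. Also, Theorem \ref{t1} gives uniqueness but no procedure for reconstructing the potential.

\end{document}
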